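\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\A{\mathbb A}
\newcommand\Z{\mathbb Z}
\newcommand\B{\mathcal B}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}
\newcommand\K{\mathcal K}
\newcommand\G{\mathcal G}
\newcommand\coc{\mathcal C}
\newcommand\TL{\mathcal{TL}}
\newcommand\yd{\mathcal{YD}}
\newcommand\cd{\mathrm{cd}}
\newcommand\id{\mathrm{id}}
\newcommand\un{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}

\numberwithin{equation}{section}

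\title{Resolutions of the counit and monoidal equivalences of cosemisimple Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finiteness of the cohomological dimension is not preserved by equivalences between the tensor categories of comodules of cosemisimple Hopf algebras. In characteristic zero we construct a cosemisimple Hopf algebra that is smooth of dimension 3 and has a 2-cocycle deformation of infinite global dimension. This disproves the expected equality of the Hochschild and Gerstenhaber-Schack dimensions of cosemisimple Hopf algebras. In characteristic $p\geq 5$ we obtain examples in every dimension $d\geq 1$, and determine all the pairs of dimensions that occur. Our main tool in characteristic zero is an extension of the resolution of Collins-H\"artel-Thom and Bichon from one bilinear form to an arbitrary pair of forms. It also shows that the universal cosovereign Hopf algebra of any invertible matrix of size at least 2 has cohomological dimension 3.
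\end{abstract}

\maketitle

\section{Introduction}

Let $E\in\GL_n(k)$ with $n\geq 2$, and let $\B(E)$ be the Hopf algebra attached by Dubois-Violette and Launer \cite{dvl} to the corresponding bilinear form. Extending the work of Collins, H\"artel and Thom \cite{cht} on the case $E=I_n$, Bichon \cite{bi13} constructed a resolution
$$0\to\B(E)\longrightarrow M_n(\B(E))\longrightarrow M_n(\B(E))\longrightarrow\B(E)\overset{\varepsilon}\longrightarrow k\to 0\quad(\star)$$
of its counit. He derived it from the case of $\mathcal O({\rm SL}_q(2))$ by means of a general theorem: an equivalence $\M^A\simeq^\otimes\M^H$ between tensor categories of comodules carries free Yetter-Drinfeld resolutions of the counit of $A$ to free Yetter-Drinfeld resolutions of the counit of $H$, of the same length.

Thus a bound on the cohomological dimension $\cd(A)$ passes to $H$, provided that it is witnessed by a resolution of this special kind. Whether the proviso is needed, that is, whether $\cd(A)=\cd(H)$ always holds, was asked in \cite{bi16}. The following is known.
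\begin{enumerate}
\item If $\cd(A)$ and $\cd(H)$ are both finite, they are equal. After partial results in \cite{wyz,bi22}, this was obtained by Ren and Zhu \cite{rz} for bijective antipodes, and by Bichon \cite{bi26} in general.
\item Zhu \cite{zhu} found a pair with $\cd(A)=1$ and $\cd(H)=\infty$. These Hopf algebras are not cosemisimple.
\item The Gerstenhaber-Schack dimension $\cd_{\rm GS}(A)$ depends only on the tensor category $\M^A$. For cosemisimple $A$, it equals $\cd(A)$ if $S^4=\id$ \cite{bi16,bi18}, and also if it is finite \cite{bi22}.
\end{enumerate}
In the introduction of \cite{bi22}, the equality $\cd(A)=\cd_{\rm GS}(A)$ is expected to hold for all cosemisimple Hopf algebras, which would remove the proviso for this class. We show that it fails.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and let $d$ be an integer. Assume either that ${\rm char}(k)=0$ and $d\geq 3$, or that ${\rm char}(k)\geq 5$ and $d\geq 1$. There exist cosemisimple Hopf algebras $A$ and $H$ over $k$ such that
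$$\M^A\simeq^\otimes\M^H,\qquad A\text{ is smooth of dimension }d,\qquad \cd(H)=\infty.$$
In characteristic zero, $H$ can be chosen to be a 2-cocycle deformation of $A$.
\end{theorem}

In characteristic zero the construction has three steps.
\begin{enumerate}
\item We extend $(\star)$ to an arbitrary pair of matrices $E_0,E_1\in\GL_n(k)$, and obtain a Hopf algebra $A(E_0,E_1)$ that is always smooth of dimension 3 (Theorem \ref{reso}). The proof is direct. For $E_0=E_1$ it gives back the exactness of $(\star)$.
\item The pair $(E_0,E_1)$ represents a two-colored Temperley-Lieb category, whose loop values can be chosen to be $1$ and $0$. The part of this category that gives the comodules of $A(E_0,E_1)$ is then semisimple.
\item The same loop values are realized by a non-semisimple Frobenius algebra, whose nilpotent elements force the corresponding Hopf algebra to have infinite dimension $\cd$.
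\end{enumerate}
In characteristic $p$ we use a free product of 2-categories instead, in which $\Z/p$ is made to permute the irreducible representations of a finite group, either freely or trivially.

For the Hopf algebras $A$ of Theorem \ref{main} we have $\cd_{\rm GS}(A)=\infty$, and the counit has no free Yetter-Drinfeld resolution of finite length. In characteristic $p\geq 5$ the range of $d$ is optimal, and we get the complete list of pairs $(\cd(A),\cd(H))$ in the cosemisimple case. We do not settle the cases $d=1,2$ in characteristic zero, the characteristics 2 and 3, or the case of compact quantum groups.

Section 2 contains preliminaries. Section 3 determines when the transport theorem of \cite{bi13} extends to Yetter-Drinfeld modules that are only projective as modules. The resolution is constructed in Section 4, and the two families of examples in Sections 5 and 6. Section 7 contains the proof of Theorem \ref{main} and the applications, and Section 8 lists what remains open.

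\section{Preliminaries}

\subsection{Notations and conventions}
The field $k$ is algebraically closed. Modules and comodules are right ones unless otherwise stated, and $\yd_A^A$ is the category of Yetter-Drinfeld modules over a Hopf algebra $A$. The projective dimension of the trivial module $k_\varepsilon$ is denoted $\cd(A)$. It equals both the global dimension and the Hochschild dimension of $A$. Moreover $A$ is smooth of dimension $d$ if and only if $\cd(A)=d$ and $k_\varepsilon$ has a finite resolution by finitely generated projective modules. See \cite{wyz} for these facts. We write $E^{-t}=(E^t)^{-1}$.

\subsection{Some known results}
The number $\cd_{\rm GS}(A)$ is the supremum of the integers $m$ such that $\Ext^m_{\yd_A^A}(k,-)\neq0$. By \cite[Theorem 5.6, Corollary 5.7]{bi16},
\begin{equation}\label{gs}
\M^A\simeq^\otimes\M^H\quad\Longrightarrow\quad\cd(H)\leq\cd_{\rm GS}(H)=\cd_{\rm GS}(A).
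\end{equation}

\begin{lemma}\label{zero}
If $A$ is cosemisimple, $\cd(A)=0$ and $\M^A\simeq^\otimes\M^H$, then $\cd(H)=0$.
\end{lemma}

\begin{proof}
The Hopf algebra $A$ is semisimple, hence finite-dimensional. Being also cosemisimple, it has a semisimple Drinfeld double \cite{rad}. So $\cd_{\rm GS}(A)=0$, and \eqref{gs} applies.
\end{proof}

We also need the following theorem of Bergman \cite[Corollary 2.5]{be74}.

\begin{theorem}\label{bergman}
Let $R_1,R_2$ be rings containing a semisimple artinian ring $R_0$, and let $g$ be the maximum of their right global dimensions. The right global dimension of the coproduct $R_1*_{R_0}R_2$ is $g$ if $g>0$, and is at most $1$ if $g=0$.
\end{theorem}

\subsection{Hopf algebras from 2-categories}
By a \emph{2-category} we mean an essentially small $k$-linear bicategory $\T$ with two objects $0,1$, in which all 1-morphisms have left and right duals. The category of 1-morphisms from $s$ to $t$ is $\T_{st}$. Their composition is written $\otimes$, from left to right, and the identities are $\un_0,\un_1$.

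A \emph{representation} of $\T$ over a finite-dimensional algebra $R$ is a linear pseudofunctor $F$ from $\T$ to algebras and finite-dimensional bimodules, with $F(0)=k$ and $F(1)=R$. Its restriction to $\T_{00}$ is a monoidal functor to vector spaces, so it has a Tannakian Hopf algebra
$$A(F)=\Big(\bigoplus_{X\in\T_{00}}F(X)^*\otimes F(X)\Big)\Big/\big(\xi\circ F(f)\otimes x-\xi\otimes F(f)x\big),$$
where $f$ runs through the morphisms of $\T_{00}$.

When $R=k^I$ for a finite set $I$, the same formula, with $X$ running through all the $\T_{st}$, defines a larger algebra $\A(F)$. The product of $\xi\otimes x$ and $\eta\otimes y$ is $(\xi\otimes\eta)\otimes(x\otimes y)$ if the underlying 1-morphisms are composable, and zero otherwise. Here we identify $(V\otimes_RW)^*$ with $V^*\otimes_RW^*$, using the decompositions of $V$ and $W$ over $I$. The identities $\un_0$ and $\un_1$ provide orthogonal idempotents $e_0$ and $e_{\lambda\mu}=\delta_\lambda^*\otimes\delta_\mu$ ($\lambda,\mu\in I$), with sum $1$. We have $A(F)=e_0\A(F)e_0$.

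\begin{lemma}\label{tannaka}
Let $\T$ be a 2-category.
\begin{enumerate}
\item Assume that the additive idempotent completion $\coc$ of $\T_{00}$ is semisimple and that $\End(\un_0)=k$. Then the Hopf algebras $A(F)$, for all representations $F$, are cosemisimple and have equivalent tensor categories of comodules.
\item Let $F$ be a representation over $k^I$ such that $F(Y)$ is a faithful $k^I$-module for some $Y\in\T_{10}$. Then $M\mapsto Me_0$ is a Morita equivalence from $\A(F)$ to $A(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The extension of $F$ to $\coc$ is exact, by semisimplicity. It is faithful, since $\un_0$ is a summand of $V\otimes V^*$ for any nonzero $V$. By Tannaka duality \cite[Theorem 5.4.1]{egno}, $\coc$ is tensor equivalent to the category of finite-dimensional $A(F)$-comodules.

(2) Let ${\rm ev}:Y\otimes Y^\vee\to\un_1$ be the evaluation of a duality. The map $F({\rm ev})$ is onto because $F(Y)$ is faithful. If $F({\rm ev})z=\delta_\mu$, then $e_{\lambda\mu}=(\delta_\lambda^*\circ F({\rm ev}))\otimes z$, which belongs to $\A(F)e_0\A(F)$. So $e_0$ is a full idempotent.
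\end{proof}

\section{Transport of Yetter-Drinfeld resolutions}

Let $\Theta:\M^A\simeq^\otimes\M^H$, and let $\widehat\Theta:\yd_A^A\simeq^\otimes\yd_H^H$ be the induced equivalence. By \cite[Theorem 4.1]{bi13}, $\widehat\Theta$ preserves free Yetter-Drinfeld modules. The next result says when it preserves the larger class of those that are projective as modules. Its consequence $\cd(A)=\cd(H)$ is the theorem of \cite{rz,bi26}, and the proof relies, like the one in \cite{bi26}, on the freeness of a module built from the bi-Galois object.

\begin{theorem}\label{transport}
Assume that $\cd(A)<\infty$. The following assertions are equivalent.
\begin{enumerate}
\item $\widehat\Theta(P)$ is projective over $H$ for every $P\in\yd_A^A$ that is projective over $A$.
\item $\cd(H)<\infty$.
\item $\cd(H)=\cd(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the description of $\widehat\Theta$ in \cite[Section 4]{bi13}. There is a connected cogroupoid $\coc$ with $A=\coc(X,X)$ and $H=\coc(Y,Y)$. For an $A$-module $M$, the space $T_Y(M)=M\otimes\coc(X,Y)$ is a Yetter-Drinfeld module over $H$, with coaction $\id\otimes\Delta_{X,Y}^Y$ and action
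$$(v\otimes z)\cdot b=v\cdot b_{(2)}^{XX}\otimes S_{Y,X}(b_{(1)}^{YX})\,z\,b_{(3)}^{XY}.$$
For $P\in\yd_A^A$, $\widehat\Theta(P)$ is the submodule $P\square_A\coc(X,Y)$ of $T_Y(P)$.

The functor $T_Y$ preserves projective modules. Indeed, with the action $(y\otimes z)\cdot b=yb_{(1)}^{YX}\otimes zb_{(2)}^{XY}$ and the coaction on the second factor, $\coc(Y,X)\otimes\coc(X,Y)$ is a Hopf module over $H$, hence a free module. It is isomorphic to $T_Y(A)$ through the $H$-linear map
$$y\otimes z\longmapsto y_{(2)}^{XX}\otimes S_{Y,X}(y_{(1)}^{YX})z,\quad\text{with inverse}\quad a\otimes z\longmapsto a_{(2)}^{YX}\otimes S_{Y,X}S_{X,Y}(a_{(1)}^{XY})z.$$
Taking $Y=X$, we see that $T_X=-\otimes A$ preserves projective modules as well.

Assume (2), and let $P\in\yd_A^A$ be projective over $A$. The coaction embeds $P$ into $T_X(P)$ in $\yd_A^A$, and $\id\otimes\varepsilon$ is an $A$-linear retraction. So the cokernel $P'$ is again projective over $A$. Moreover $T_Y(\id\otimes\varepsilon)$ restricts to an isomorphism $\widehat\Theta T_X(P)\simeq T_Y(P)$. We get an exact sequence of $H$-modules
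$$0\to\widehat\Theta(P)\to T_Y(P)\to\widehat\Theta(P')\to0$$
with projective middle term. By iteration, $\widehat\Theta(P)$ is an $m$-th syzygy for every $m$, so it is projective. This proves (1).

Assume (1). The standard resolution of the counit of $A$ consists of free Yetter-Drinfeld modules \cite[Section 3]{bi13}. Truncating it in degree $\cd(A)$ and applying $\widehat\Theta$ gives $\cd(H)\leq\cd(A)$. So (2) holds, and exchanging $A$ and $H$ gives (3). Clearly (3) implies (2).
\end{proof}

\section{A resolution of the counit for a pair of bilinear forms}

Throughout this section $n\geq2$ and $E_0,E_1\in\GL_n(k)$. The index $i$ runs through $\Z/2$, and $j$ always denotes $i+1$.

\subsection{The Hopf algebra $A(E_0,E_1)$}
The two-colored Temperley-Lieb 2-category $\TL(\delta_0,\delta_1)$ \cite{eli} is generated by 1-morphisms $X_i:i\to j$ and 2-morphisms
$$\cap_i:X_i\otimes X_j\to\un_i,\qquad\cup_i:\un_i\to X_i\otimes X_j,$$
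subject to the zigzag relations and to $\cap_i\circ\cup_i=\delta_i$. Its spaces of 2-morphisms have the usual bases of non-crossing pairings.

Put $\delta_i=\tr(E_i^tE_j^{-1})$. As in \cite{yam}, we get a representation $F_E$ over $k$ by sending $X_i$ to $k^n$, $\cap_i$ to the bilinear form with matrix $E_i$, and $\cup_i$ to the tensor with matrix $E_j^{-1}$. The relations defining $\A(F_E)$ are generated by those coming from caps and cups. So $\A=\A(F_E)$ is the algebra presented by orthogonal idempotents $e_0,e_1$ with sum 1 and by the entries of matrices $u_i\in M_n(e_i\A e_j)$, with relations
\begin{equation}\label{rel}
u_i^tE_iu_j=E_ie_i,\qquad u_iE_j^{-1}u_j^t=E_j^{-1}e_i.
\end{equation}
We put $A(E_0,E_1)=A(F_E)=e_0\A e_0$. Let $k^2=kt_0\oplus kt_1$ be the $\A$-module with $t_ie_i=t_i$ and $t_i(u_i)_{ab}=\delta_{ab}t_j$. Then $k^2e_0$ is the trivial module of $A(E_0,E_1)$.

\subsection{The resolution}

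\begin{theorem}\label{reso}
There is an exact sequence of $\A$-modules
$$0\to\A\overset{\phi_1}\longrightarrow M_n(\A)\overset{\phi_2}\longrightarrow M_n(\A)\overset{\phi_3}\longrightarrow\A\overset{\varepsilon}\longrightarrow k^2\to0.$$
Multiplied on the right by $e_0$, it is a resolution of the counit of $A(E_0,E_1)$ by finitely generated projective modules, and $A(E_0,E_1)$ is smooth of dimension 3.
\end{theorem}

\begin{definition}
Let $\rho:M_n(\A)\to M_n(\A)$ and $\iota:\A\to M_n(\A)$ be the $\A$-linear maps given, for $z\in M_n(e_i\A)$ and $w\in e_i\A$, by
$$\rho(z)=(E_j^{-1}u_j^tzE_j)^t,\qquad\iota(w)=E_i^tE_j^{-1}w.$$
The maps in Theorem \ref{reso} are
$$\phi_1=(1-\rho)\iota,\qquad\phi_2=1+\rho,\qquad\phi_3=\tr\circ(\rho-1),\qquad\varepsilon(e_i)=t_i.$$
\end{definition}

If $E_0=E_1=E$, then $\A$ is the covering algebra of the $\Z/2$-graded algebra $\B(E)$, and $\A e_0$ identifies with $\B(E)$. Our maps are then those of \cite[Section 5]{bi13}, so Theorem \ref{reso} contains the exactness of $(\star)$.

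\subsection{Proof of Theorem \ref{reso}}

\begin{lemma}\label{complex}
The sequence is a complex, and it is exact at $k^2$ and at the two preceding terms.
\end{lemma}

\begin{proof}
By \eqref{rel}, $\rho$ is bijective, with $\rho^{-1}(z)=E_iu_jz^tE_i^{-1}$ for $z\in M_n(e_i\A)$. For such $z$, and for $w\in e_i\A$, we find
\begin{equation}\label{rho}
\tr\rho(z)=\tr\rho^{-1}(z)=\sum_{a,b}(u_j)_{ab}z_{ab},\qquad\rho\iota(w)=\rho^{-1}\iota(w)=E_iu_jE_j^{-t}w.
\end{equation}
Hence $\phi_2\phi_1=(1-\rho^2)\iota=0$ and $\phi_3\phi_2=\tr\circ(\rho^2-1)=0$. The image of $\phi_3$ is the right ideal generated by the elements $(u_i)_{ab}-\delta_{ab}e_j$. It is contained in $\Ker\varepsilon$, and the quotient by it is spanned by $e_0,e_1$, so it equals $\Ker\varepsilon$.

Let $N=M_n(\A)/\im\phi_2$, let $[z]$ be the class of $z$ in $N$, and let $\eta_{ab}$ be the matrix units. We extend the $\A$-module structure of $N$ to $N\oplus kt_0\oplus kt_1$ by
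$$t_ie_i=t_i,\qquad t_i(u_i)_{ab}=\delta_{ab}t_j+[\eta_{ab}e_j].$$
To check the relations, note that
$$t_i(u_i)_{ac}(u_j)_{a'c'}=\delta_{ac}\delta_{a'c'}t_i+\delta_{ac}[\eta_{a'c'}e_i]+[\eta_{ac}(u_j)_{a'c'}].$$
The $(c,c')$ entry of the first relation in \eqref{rel} therefore amounts to $[z+\rho^{-1}(z)]=0$ with $z=E_i^t\eta_{cc'}e_i$. The $(a,a')$ entry of the second amounts to $[z+\rho(z)]=0$ with $z=\eta_{a'a}E_j^{-1}e_i$. Both hold in $N$.

Let $g$ be the $\A$-linear map from $\A$ to this module with $g(e_i)=t_i$. Then $g\phi_3(\eta_{ab}e_j)=[\eta_{ab}e_j]$, so $g\phi_3(z)=[z]$ for all $z$. Hence $\Ker\phi_3\subset\im\phi_2$.
\end{proof}

We now filter $\A$ by the length of words in the entries of $u_0,u_1$. Consider the path algebra with two vertices and $n$ arrows from $i$ to $j$ for each $i$. Let $\Pi$ and $\Pi'$ be its graded quotients, with arrows denoted $p^i_a$ and $q^i_c$, by the respective relations
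$$\sum_{a,a'}(E_i)_{aa'}\,p^i_ap^j_{a'}=0,\qquad\sum_{c,c'}(E_j^{-1})_{cc'}\,q^i_cq^j_{c'}=0.$$
The next lemma uses the diamond lemma \cite{be78}, in the manner of \cite{bi03,bi07}.

\begin{lemma}\label{pbw}
The assignment $(u_i)_{ac}\mapsto p^i_a\otimes q^i_c$ gives an algebra isomorphism
$$\gr\A\simeq\bigoplus_{i,m}e_i\Pi_m\otimes e_i\Pi'_m.$$
Moreover, left multiplication by some linear combination of the $p^j_a$ is injective on $e_i\Pi$, and left multiplication by some linear combination of the $q^j_c$ is injective on $e_i\Pi'$.
\end{lemma}

\begin{proof}
The statement is invariant under the changes of bases $u_i\mapsto P_i^{-1}u_iP_i$, which replace $E_i$ by $P_i^tE_iP_j$. Choose $P_0$ so that $E_1^{-1}E_0^t$ is lower triangular, and then $P_1$ so that $E_1$ is the antidiagonal permutation matrix. For both values of $i$, the last row of $E_i$ then has its only nonzero entry at $(n,1)$, and the first row of $E_i^{-1}$ has its only nonzero entry at $(1,n)$.

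We omit the colors of the generators, which alternate along a word. Order words by length, then lexicographically by their row indices with $1<\dots<n$, and then lexicographically by their column indices with $n<\dots<1$. The relations
\begin{align*}
r^i_{cc'}&=\sum_{a,a'}(E_i)_{aa'}u_{ac}u_{a'c'}-(E_i)_{cc'}e_i,\\
s^i_{aa'}&=\sum_{c,c'}(E_j^{-1})_{cc'}u_{ac}u_{a'c'}-(E_j^{-1})_{aa'}e_i
\end{align*}
have leading words $u_{nc}u_{1c'}$ and $u_{a1}u_{a'n}$. Since $n\neq1$, the only ambiguities are
$$u_{n1}u_{1n},\qquad u_{nc}u_{11}u_{a''n},\qquad u_{a1}u_{nn}u_{1c''}.$$
The following identities hold in the free path algebra:
\begin{align*}
\sum_{c,c'}(E_j^{-1})_{cc'}\,r^i_{cc'}&=\sum_{a,a'}(E_i)_{aa'}\,s^i_{aa'},\\
\sum_{c',c''}(E_i^{-1})_{c'c''}\,r^i_{cc'}u_{a''c''}&=\sum_{a,a'}(E_i)_{aa'}\,u_{ac}s^j_{a'a''},\\
\sum_{a',a''}(E_j)_{a'a''}\,s^i_{aa'}u_{a''c''}&=\sum_{c,c'}(E_j^{-1})_{cc'}\,u_{ac}r^j_{c'c''}.
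\end{align*}
Indeed the top-degree parts visibly agree, and the remaining parts are, on both sides, $-\delta_ie_i$, $-u_{a''c}$ and $-u_{ac''}$ respectively. On each side of each identity, exactly one term has the corresponding ambiguity as its leading word, and the other terms have smaller leading words. So the ambiguities are resolvable relative to the order.

It follows that $\gr\A$ is presented by the top-degree parts of the relations. It has as a basis the words with no consecutive row indices $n,1$ and no consecutive column indices $1,n$. The relations of $\Pi$ and $\Pi'$ have no ambiguities, so these algebras have as bases the words avoiding $p_np_1$ and $q_1q_n$ respectively. This gives the isomorphism, and shows that left multiplication by $p^j_1$ and by $q^j_n$ is injective.
\end{proof}

\begin{lemma}\label{top}
The map $\phi_1$ is injective, and $\Ker\phi_2=\im\phi_1$.
\end{lemma}

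\begin{proof}
Let $w=w_0+w_1$, with $w_i\in e_i\A$, be nonzero of degree $m$. By \eqref{rho}, the degree $m+1$ part of $\phi_1(w)$ is the symbol of $-\sum_iE_iu_jE_j^{-t}w_i$, which is nonzero by Lemma \ref{pbw}.

Let $x=x_0+x_1\in\Ker\phi_2$ have degree at most $m$, with $x_i\in M_n(e_i\A)$. Let $z$ be the image of $x_i$ in $M_n(\gr_m\A)$. Since $\rho(x_i)=\rho^{-1}(x_i)=-x_j$ has degree at most $m$, we have $u_j^tz=0$ and $u_jz^t=0$ in $\gr\A$. By the injectivity statement of Lemma \ref{pbw}, this gives
$$\sum_a(p^j_a\otimes1)z_{ab}=0\ \text{ for all }b,\qquad\sum_b(1\otimes q^j_b)z_{ab}=0\ \text{ for all }a.$$
View $z$ in $(k^n\otimes e_i\Pi_m)\otimes(k^n\otimes e_i\Pi'_m)$, with the row index in the first factor. The two equations say that $z\in K\otimes K'$, where $K$ and $K'$ are the kernels of the multiplication maps to $e_j\Pi_{m+1}$ and $e_j\Pi'_{m+1}$. As $\Pi$ and $\Pi'$ are quadratic,
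$$K=\Big\{\Big(\sum_{a'}(E_j)_{aa'}p^i_{a'}y\Big)_a:y\in e_j\Pi_{m-1}\Big\},\quad K'=\Big\{\Big(\sum_{b'}(E_i^{-1})_{bb'}q^i_{b'}y\Big)_b:y\in e_j\Pi'_{m-1}\Big\}.$$
If $m=0$, this shows that $x=0$. Otherwise $z$ is the symbol of $E_ju_iE_i^{-t}w_j=\rho\iota(w_j)$ for some $w_j\in e_j\A$ of degree at most $m-1$. Then $x+\phi_1(w_0+w_1)$ is in $\Ker\phi_2$ and has degree at most $m-1$. We conclude by induction.
\end{proof}

Lemmas \ref{complex} and \ref{top} give the exactness of the sequence. By Lemma \ref{tannaka}(2), multiplying it by $e_0$ gives a finitely generated projective resolution of the counit.

It remains to see that the length cannot be reduced. The matrices $\Phi_j=E_i^{-1}E_j^t$ satisfy $\Phi_i^tE_i\Phi_j=E_i$. So there is a left $\A$-module $L=ks_0\oplus ks_1$ with $e_is_i=s_i$ and $(u_j)_{ab}s_i=(\Phi_j^2)_{ab}s_j$. The map $\phi_1\otimes_\A L$ sends $s_i$ to $E_i^tE_j^{-1}s_i-E_j^tE_i^{-1}s_j$, so it kills $s_0+s_1$. Hence $\Tor_3^\A(k^2,L)\neq0$, and Theorem \ref{reso} is proved.

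\section{An example in characteristic zero}

In this section ${\rm char}(k)=0$.

\subsection{The example}
Let $E_0=\frac18{\rm diag}(3,3,3,-1)$ and $E_1=I_4$. Then $\delta_0=\tr(E_0)=1$ and $\delta_1=\tr(E_0^{-1})=0$, so $F_E$ is a representation of $\TL(1,0)$.

A second representation comes from a Frobenius algebra. Let $\Lambda$ be the exterior algebra on $x,y$, and let $\varphi:\Lambda\to k$ be given by $\varphi(1)=\varphi(xy)=1$ and $\varphi(x)=\varphi(y)=0$. The form $(r,s)\mapsto\varphi(rs)$ is non-degenerate, and its dual tensor is
$$1\otimes xy+xy\otimes1-xy\otimes xy+y\otimes x-x\otimes y,$$
whose image under multiplication is $2xy-2xy=0$. Let $R$ be the product of four copies of $\Lambda$, and denote again by $\varphi$ the average of the four forms. Then $\dim R=16$, $\varphi(1)=1$, and the dual tensor $c\in R\otimes R$ still has image zero in $R$.

Send $X_0$ to ${}_kR_R$ and $X_1$ to ${}_RR_k$. Send $\cup_0$ to the unit, $\cap_0$ to $\varphi$, $\cap_1$ to the multiplication, and $\cup_1$ to $r\mapsto rc=cr$. The zigzag relations are the unit axiom and the defining property of $c$. This defines a representation $F_R$ of $\TL(1,0)$ over $R$.

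\begin{theorem}\label{char0}
Let $A=A(F_E)$ and $H=A(F_R)$.
\begin{enumerate}
\item $A$ and $H$ are cosemisimple, $\M^A\simeq^\otimes\M^H$, and $H$ is a 2-cocycle deformation of $A$.
\item $A$ is smooth of dimension 3.
\item $\Ext_H^{2m}(k_\varepsilon,k_\varepsilon)\neq0$ for all $m\geq0$, so $\cd(H)=\infty$.
\end{enumerate}
\end{theorem}

The example was suggested by the semisimplicity of the representation category of the supergroup ${\rm OSp}(1|2)$. This category occurs as an exceptional member of the ${\rm SO}(3)_q$ family in \cite{mps}, and $\Lambda$ occurs as a Frobenius algebra inside it in \cite{kok}. The proof below does not use these facts.

\subsection{Proof of Theorem \ref{char0}}
Assertion (2) is a case of Theorem \ref{reso}. Let $W_m=X_0\otimes X_1\otimes X_0\otimes\cdots$ be the word with $m$ letters, and $W_0=\un_0$. The next lemma is Wenzl's recursion \cite{wen} with two colors; see \cite{haz} for a general existence criterion.

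\begin{lemma}\label{jw}
The additive idempotent completion of $\TL(1,0)_{00}$ is semisimple. Its simple objects $V_m$, $m\geq0$, are such that $W_{2m}$ is the direct sum of $V_m$ and of copies of the $V_l$ with $l<m$.
\end{lemma}

\begin{proof}
We construct $f_m\in\End(W_m)$ such that
\begin{itemize}
\item $\id-f_m$ is a linear combination of non-identity diagrams;
\item $f_m$ is killed by composition with any cap or cup;
\item for $m\geq1$, closing the last strand of $f_m$ gives $\tau_mf_{m-1}$, with $\tau_m\in k^*$.
\end{itemize}
The first two properties imply that $f_m$ is idempotent and absorbs $f_{m-1}\otimes\id$. We start with $f_0=\id$, $f_1=\id$ and $\tau_1=\delta_0=1$. Let $h_m\in\End(W_{m+1})$ be the cap followed by the cup on the last two strands, and put
$$f_{m+1}=f_m\otimes\id-\tau_m^{-1}(f_m\otimes\id)h_m(f_m\otimes\id).$$
The first property is clear. The second follows from the second and third properties of $f_m$. Closing the last strand gives $\tau_{m+1}f_m$, where $\tau_{m+1}=\delta_m-\tau_m^{-1}$ and the index of $\delta$ is read modulo 2. Since $\delta_0=1$ and $\delta_1=0$, we get
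$$\tau_{2l-1}=l,\qquad\tau_{2l}=-1/l\qquad(l\geq1).$$
These numbers are nonzero, so the recursion never stops.

Let $V_m$ be the image of $f_{2m}$. Every non-identity diagram contains a cap or a cup, so $\End(V_m)=k$ and $\Hom(V_l,V_m)=0$ for $l\neq m$. The idempotent $\id-f_{2m}$ is a combination of diagrams factoring through $W_{2m-2}$. Its image is therefore a summand of a sum of copies of $W_{2m-2}$, and the lemma follows by induction.
\end{proof}

By Lemma \ref{tannaka}(1), $A$ and $H$ are cosemisimple and $\M^A\simeq^\otimes\M^H$. Both $F_E(W_{2m})$ and $F_R(W_{2m})$ have dimension $16^m$, so $\dim F_E(V_m)=\dim F_R(V_m)$ by induction on $m$. The two fiber functors are thus isomorphic as linear functors. Their tensor structures then differ by a 2-cocycle, so $H$ is a 2-cocycle deformation of $A$ \cite{sch}. This proves (1).

\begin{lemma}\label{sweedler}
Let $B=k\langle g,t\rangle/(g^2-1,\ t^2,\ gt+tg)$, augmented by $g\mapsto1$, $t\mapsto0$. The inclusion $k[t]/(t^2)\subset B$ factors through $H$ by morphisms of augmented algebras.
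\end{lemma}

\begin{proof}
The monoidal category $\TL(1,0)_{00}$ is generated by $W_2$ and by four morphisms, whose images under $F_R$ are the unit, the multiplication, $\varphi$ and $r\mapsto rc$. Hence algebra maps $H\to B$ correspond to algebra maps $\alpha:R\to R\otimes B$ that preserve $\varphi$ and $c$.

Write $|r|$ for the parity of a homogeneous $r\in R$. Let $D$ be the odd derivation of $R$ given on each copy of $\Lambda$ by $D(x)=1-xy$ and $D(y)=0$. Then $D(xy)=y$, so $\varphi\circ D=0$. Put
$$\alpha(r)=r\otimes g^{|r|}+D(r)\otimes tg^{|r|+1}.$$
The rule $D(rs)=D(r)s+(-1)^{|r|}rD(s)$ shows that $\alpha$ is an algebra map. It preserves $\varphi$, since $\varphi$ is even and $\varphi\circ D=0$.

Let $v\in M_{16}(B)$ be the matrix of $\alpha$, and let $Q$ be the matrix of the form $\varphi(rs)$. We have $v^tQv=Q$. The matrix $v$ is invertible, because it is invertible modulo the nilpotent ideal $(t)$. Hence $vQ^{-1}v^t=Q^{-1}$, which says that $\alpha$ preserves $c$. We obtain an algebra map $\pi:H\to B$. It is augmented, since applying the augmentation of $B$ to $\alpha$ gives the identity of $R$.

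Let $\chi:R\to k$ be the augmentation of the first copy of $\Lambda$. Composing the coaction $R\to R\otimes H$ with $\chi\otimes\id$ gives an algebra map $\kappa:R\to H$ with $\varepsilon\kappa=\chi$. The element $\tilde x=(x,x,x,x)$ has square zero, $\chi(\tilde x)=0$, and $\pi\kappa(\tilde x)=\chi(D\tilde x)\,t=t$. So $t\mapsto\kappa(\tilde x)$ gives the factorization.
\end{proof}

We have $B=k[t]/(t^2)\rtimes\Z/2$. So the restriction map
$$\Ext^m_B(k,k)\longrightarrow\Ext^m_{k[t]/(t^2)}(k,k)\simeq k$$
has as its image the invariants of $g$, which acts by $(-1)^m$. It is therefore nonzero for even $m$. By Lemma \ref{sweedler} it factors through $\Ext^m_H(k_\varepsilon,k_\varepsilon)$. This proves (3), and Theorem \ref{char0}.

\section{An example in positive characteristic}

In this section ${\rm char}(k)=p\geq5$.

\subsection{The example}
Let $K$ be the dihedral group of order $2(2p-3)$, and let $I$ be the set of isomorphism classes of simple $kK$-modules. The order of $K$ is prime to $p$, and $I$ has $2+(p-2)=p$ elements.

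Put $R_0=k$ and $R_1=kK$, graded by $K$. Let $\K$ be the 2-category in which $\K_{st}$ consists of the finite-dimensional $K$-graded $R_s$-$R_t$-bimodules. Since $kK$ is a separable Frobenius algebra in graded vector spaces, duals exist and the categories $\K_{st}$ are semisimple. Moreover $\End(\un_s)=k$. Forgetting the grading, and using the Morita equivalence between $kK$ and $k^I$, gives a representation $F_\K$ over $k^I$.

Let $\G$ be the 2-category in which $\G_{00}$ consists of finite-dimensional vector spaces, $\G_{11}$ of finite-dimensional $\Z/p$-graded vector spaces, and $\G_{01}=\G_{10}=0$. A permutation $\sigma$ of $I$ with $\sigma^p=\id$ defines a representation $G_\sigma$ over $k^I$: it sends the simple object of degree $a$ to the bimodule $k^I$ twisted by $\sigma^a$.

Let $\T$ be the free product of $\K$ and $\G$ over their objects. Its 1-morphisms are the composable words whose letters are 1-morphisms of $\K$ or of $\G$. For any two words, possibly empty, with letters in the same factor, the 2-morphisms between their composites in that factor are generating 2-morphisms of $\T$. The only relations imposed are those that hold in each factor. (For free products of $C^*$-2-categories, see \cite{val}.) The pair $(F_\K,G_\sigma)$ extends to a representation $F_\sigma$ of $\T$ over $k^I$.

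\begin{theorem}\label{charp}
Let $\sigma$ be a $p$-cycle on $I$, and let $A=A(F_\sigma)$ and $H=A(F_{\id})$. Then $A$ and $H$ are cosemisimple, $\M^A\simeq^\otimes\M^H$, $A$ is smooth of dimension 1, and $\cd(H)=\infty$.
\end{theorem}

\subsection{Proof of Theorem \ref{charp}}

\begin{lemma}\label{free}
The additive idempotent completion of $\T_{00}$ is semisimple, and $\End(\un_0)=k$.
\end{lemma}

\begin{proof}
Fix representatives of the simple non-identity 1-morphisms of the two factors. Call a word \emph{reduced} if its letters are among these and alternate between the factors. By multiplying out adjacent letters from the same factor and decomposing into simples, we see that every word is isomorphic to a direct sum of reduced words.

Call a 2-morphism $\un_s\to w$ \emph{elementary} if it is a composite of insertions $\id\otimes f\otimes\id$, where each $f:\un_t\to v$ is a generator with $v$ nonempty. The letters created by one insertion form a \emph{block}. The blocks form a non-crossing partition of the letters of $w$, and each block lies in a single factor.

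The linear span of the elementary 2-morphisms is stable under composition with $\id\otimes f\otimes\id$, for any generator $f:v\to v'$. Indeed, the blocks that meet the interval $v$ belong to the same factor as $f$. Their union crosses no other block, so by the interchange law they combine with $f$ into a single insertion from that factor. If this insertion has no letters left, it is a scalar. It follows that the elementary 2-morphisms span all the spaces $\Hom(\un_s,w)$.

In particular $\End(\un_s)=k\,\id$, and this is nonzero since $\T$ has a representation. Let $w$ be reduced and nonempty. The block inserted last is an interval, hence a single letter, and a simple non-identity 1-morphism receives no nonzero map from an identity. So $\Hom(\un_s,w)=0$.

Finally let $v,w\in\T_{00}$ be reduced, so that $\Hom(v,w)\simeq\Hom(\un_0,w\otimes v^\vee)$. Decomposing $w\otimes v^\vee$ into reduced words, starting from the middle, shows that the empty word occurs once if $v=w$ and does not occur otherwise. So $\Hom(v,w)$ is $k$ if $v=w$, and zero otherwise.
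\end{proof}

\begin{lemma}\label{amalgam}
Let $\sigma^p=\id$. The algebra $A(F_\sigma)$ is Morita equivalent to a coproduct
$$C*_{C_0}\big(k\times(k^{I\times I}\rtimes\Z/p)\big),$$
where $C_0=k\times k^{I\times I}$, $C$ is a finite-dimensional semisimple algebra containing $C_0$, and the generator of $\Z/p$ acts on $I\times I$ by $\sigma\times\sigma$.
\end{lemma}

\begin{proof}
The direct sum of the spaces $F_\sigma(w)^*\otimes F_\sigma(w)$, over all words $w$, is the tensor algebra over $C_0$ of the corresponding sum over letters. The relations defining $\A(F_\sigma)$ span the ideal generated by the relations attached to the generating 2-morphisms. The same holds for each factor separately. Hence
$$\A(F_\sigma)\simeq\A(F_\K)*_{C_0}\A(G_\sigma).$$

Since $\K$ and $\G$ are semisimple, each algebra on the right is the direct sum, over the simple 1-morphisms, of their spaces of coefficients. So both contain $C_0$, and $\A(G_\sigma)=k\times(k^{I\times I}\rtimes\Z/p)$. Lemma \ref{tannaka}(2) applies to $F_\K$ and to $F_\sigma$, with $Y=kK\in\K_{10}$. It shows that $C=\A(F_\K)$ is Morita equivalent to $A(F_\K)=kK$, hence is finite-dimensional and semisimple. It also shows that $A(F_\sigma)$ is Morita equivalent to $\A(F_\sigma)$.
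\end{proof}

By Lemmas \ref{free} and \ref{tannaka}(1), $A$ and $H$ are cosemisimple and $\M^A\simeq^\otimes\M^H$.

For the identity permutation, $k^{I\times I}\rtimes\Z/p$ is a product of copies of $k[\Z/p]$, which has infinite global dimension. So $\cd(H)=\infty$, by Lemma \ref{amalgam} and Theorem \ref{bergman}.

For a $p$-cycle, $\Z/p$ acts freely on $I\times I$, so $k^{I\times I}\rtimes\Z/p\simeq M_p(k)^p$ is semisimple. The same two results give $\cd(A)\leq1$, and Lemma \ref{zero} excludes $\cd(A)=0$. Finally, $k_\varepsilon$ corresponds under the Morita equivalence to a finite-dimensional module over the finitely generated algebra $\A(F_\sigma)$, so it is finitely presented. Hence $A$ is smooth of dimension 1, and Theorem \ref{charp} is proved.

\section{Applications}

\subsection{The possible pairs of dimensions}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{char0} and \ref{charp} give the smallest values of $d$. Now tensor both Hopf algebras with $k[\Z^r]$. This preserves cosemisimplicity, smoothness, monoidal equivalence and the property of being a cocycle deformation. It adds $r$ to the global dimensions, since it is an iterated Laurent polynomial extension.
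\end{proof}

\begin{corollary}
Assume that ${\rm char}(k)\geq5$. As $A,H$ run through the cosemisimple Hopf algebras with $\M^A\simeq^\otimes\M^H$, the pair $(\cd(A),\cd(H))$ takes exactly the values
$$(d,d)\ \text{ for }0\leq d\leq\infty,\qquad(d,\infty)\ \text{ and }\ (\infty,d)\ \text{ for }1\leq d<\infty.$$
\end{corollary}

\begin{proof}
Theorem \ref{transport} and Lemma \ref{zero} exclude the other pairs. Group algebras of free abelian groups give the pairs $(d,d)$, and Theorem \ref{main} gives the rest.
\end{proof}

\subsection{Gerstenhaber-Schack dimension}

\begin{corollary}
The cosemisimple Hopf algebra $A$ of Theorem \ref{main} satisfies $\cd(A)=d$ and $\cd_{\rm GS}(A)=\infty$. Although $A$ is smooth, its counit has no free Yetter-Drinfeld resolution of finite length. Moreover $\widehat\Theta$ sends some Yetter-Drinfeld module that is projective over $A$ to one that is not projective over $H$.
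\end{corollary}

\begin{proof}
Since $\cd(H)=\infty$, the three assertions follow respectively from \eqref{gs}, from \cite[Theorem 4.1]{bi13} and from Theorem \ref{transport}.
\end{proof}

\subsection{Universal cosovereign Hopf algebras}
For $F\in\GL_n(k)$, the Hopf algebra $H(F)$ is generated by the entries of two $n\times n$ matrices $u,v$, with relations
$$uv^t=v^tu=I_n,\qquad vFu^tF^{-1}=Fu^tF^{-1}v=I_n.$$
Its cohomological dimension is known to be 3 when $F$ is of the form $E^tE^{-1}$ or is generic \cite{bi18,bi22}, and an explicit resolution for generic $F$ is given in \cite{bfgkt}. No assumption on $F$ is needed.

\begin{corollary}
For every $n\geq2$ and every $F\in\GL_n(k)$, we have $\cd(H(F))=3$.
\end{corollary}

\begin{proof}
Let $\A$ be the algebra of Section 4, with $E_0=F^{-1}$ and $E_1=I_n$. It has global dimension 3, by Theorem \ref{reso} and Lemma \ref{tannaka}(2). Identify $ke_0\oplus ke_1$ with the diagonal of $M_2(k)$, and let $\eta_{01},\eta_{10}$ be the other two matrix units. The coproduct $\A*_{k\times k}M_2(k)$ is the algebra of $2\times2$ matrices over its corner at $e_0$. This corner is presented by $u=u_0\eta_{10}$ and $v=\eta_{01}u_1$, and the relations \eqref{rel} become those of $H(F)$. Theorem \ref{bergman} gives the result.
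\end{proof}

\section{Conclusion}

The Yetter-Drinfeld hypothesis in the transport theorem of \cite{bi13} cannot be dropped, even for cocycle deformations of smooth cosemisimple Hopf algebras over $\mathbb C$. For cosemisimple Hopf algebras in characteristic $p\geq5$, the possible pairs of dimensions are now completely known.

Three cases remain open. In characteristic zero, the only undecided pairs, up to order, are $(1,\infty)$ and $(2,\infty)$. In characteristics 2 and 3, the construction of Section 6 is not available. Finally, we do not know whether the cohomological dimension is a monoidal invariant of compact quantum groups that are not of Kac type. Our complex example depends on a loop of value zero, which positivity forbids, so it does not decide this question.

\begin{thebibliography}{99}

\bibitem{bfgkt} I. Baraquin, U. Franz, M. Gerhold, A. Kula, M. Tobolski, Free resolutions for free unitary quantum groups and universal cosovereign Hopf algebras, arXiv:2309.07767.

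\bibitem{be74} G. M. Bergman, Modules over coproducts of rings, Trans. Amer. Math. Soc. 200 (1974), 1--32.

\bibitem{be78} G. M. Bergman, The diamond lemma for ring theory, Adv. Math. 29 (1978), 178--218.

\bibitem{bi03} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, Comm. Algebra 31 (2003), 4831--4851.

\bibitem{bi07} J. Bichon, Corepresentation theory of universal cosovereign Hopf algebras, arXiv:math/0211059.

\bibitem{bi13} J. Bichon, Hochschild homology of Hopf algebras and free Yetter-Drinfeld resolutions of the counit, Compos. Math. 149 (2013), 658--678.

\bibitem{bi16} J. Bichon, Gerstenhaber-Schack and Hochschild cohomologies of Hopf algebras, Doc. Math. 21 (2016), 955--986.

\bibitem{bi18} J. Bichon, Cohomological dimensions of universal cosovereign Hopf algebras, arXiv:1611.02069.

\bibitem{bi22} J. Bichon, On the monoidal invariance of the cohomological dimension of Hopf algebras, arXiv:2102.02479.

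\bibitem{bi26} J. Bichon, Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case, arXiv:2602.12731.

\bibitem{cht} B. Collins, J. H\"artel, A. Thom, Homology of free quantum groups, C. R. Math. Acad. Sci. Paris 347 (2009), 271--276.

\bibitem{dvl} M. Dubois-Violette, G. Launer, The quantum group of a non-degenerate bilinear form, Phys. Lett. B 245 (1990), 175--177.

\bibitem{eli} B. Elias, The two-color Soergel calculus, Compos. Math. 152 (2016), 327--398.

\bibitem{egno} P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, Tensor categories, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{haz} A. Hazi, Existence and rotatability of the two-colored Jones-Wenzl projector, Bull. Lond. Math. Soc. 56 (2024).

\bibitem{kok} M. Khovanov, V. Ostrik, Y. Kononov, Two-dimensional topological theories, rational functions and their tensor envelopes, arXiv:2011.14758.

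\bibitem{mps} S. Morrison, E. Peters, N. Snyder, Categories generated by a trivalent vertex, Selecta Math. 23 (2017), 817--868.

\bibitem{rad} D. E. Radford, Minimal quasitriangular Hopf algebras, J. Algebra 157 (1993), 285--315.

\bibitem{rz} W. Ren, R. Zhu, Gorenstein homological invariants and monoidal model categories of Hopf algebras, arXiv:2601.20249.

\bibitem{sch} P. Schauenburg, Hopf bigalois extensions, Comm. Algebra 24 (1996), 3797--3825.

\bibitem{val} M. Valvekens, Some remarks on free products of rigid $C^*$-2-categories, arXiv:2008.12994.

\bibitem{wyz} X. Wang, X. Yu, Y. Zhang, Calabi-Yau property under monoidal Morita-Takeuchi equivalence, arXiv:1610.01881.

\bibitem{wen} H. Wenzl, On sequences of projections, C. R. Math. Rep. Acad. Sci. Canada 9 (1987), 5--9.

\bibitem{yam} S. Yamagami, Oriented Kauffman diagrams and universal quantum groups, arXiv:math/0602117.

\bibitem{zhu} R. Zhu, Artin-Schelter Gorenstein property of Hopf Galois extensions, arXiv:2501.02828.

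\end{thebibliography}

\end{document}
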